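\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\dn}{\partial_\nu}

\begin{document}

\title[Stability bounds for Helmholtz equations on boxes]{Sharp Wavenumber-explicit Stability Bounds for Helmholtz Equations on Boxes with an Arbitrary Impedance Patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Michelle proved wavenumber-explicit stability bounds for the Helmholtz equation on the unit square when an entire side carries the impedance condition. We show that their growth rates for source and impedance data persist on every box, in every dimension, when the impedance condition is imposed on an arbitrary nonempty open part of the boundary and the rest of each face is Dirichlet or Neumann. The bound holds for all wavenumbers and all boundary data, needs no extra regularity, and has optimal exponents. It implies the energy decay $o(t^{-1})$ for waves damped on any boundary patch, where $o(t^{-2/3+\varepsilon})$ was known for rectangles. No polynomial bound holds if Dirichlet and Neumann conditions may be mixed arbitrarily within a face. The proof uses eigenfunction expansions, a sieve, and a count of torsion points on algebraic varieties.
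\end{abstract}

\maketitle

\section{Introduction and Motivations}

Let $d\ge2$ and $k>0$. We study the Helmholtz equation
\begin{equation}\label{eq}
\Delta u+k^2u=-f\quad\text{in}\quad\Omega:=(0,L_1)\times\dots\times(0,L_d)
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
u=g_D\ \text{ on }\Gamma_D,\qquad \dn u=g_N\ \text{ on }\Gamma_N,\qquad \dn u-iku=g_R\ \text{ on }\Gamma_R,
\end{equation}
where $\nu$ is the outward normal. Each of the $2d$ open faces of $\Omega$ is labelled Dirichlet or Neumann. The set $\Gamma_R$ is \emph{any nonempty relatively open subset} of $\partial\Omega$. The sets $\Gamma_D$ and $\Gamma_N$ are what remains of the Dirichlet and Neumann faces after $\Gamma_R$ is removed. Our aim is to find how fast $\|\nabla u\|_{L^2}+k\|u\|_{L^2}$ can grow with $k$.

Under geometric conditions that exclude trapped rays, there is no growth at all \cite{H07}. For the unit square with $\Gamma_R$ equal to one side or two opposite sides, Han and Michelle \cite{HM}, extending \cite{DLS}, obtained the sharp factors $k$ for $g_R$ and $k^2$ for $f$, the latter assuming $u\in H^2(\Omega)$. For data on the two sides adjacent to $\Gamma_R$, their sharp bounds concern an auxiliary lifting rather than the solution. Their arguments rely on separation of variables and on a Rellich identity, and they need $\Gamma_R$ to consist of whole sides.

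Smaller absorbing sets have been considered for the wave equation. With damping on a whole side of a square, the energy of classical solutions is $o(t^{-1})$, and this is optimal \cite{BPS}. For a rectangle with Neumann sides and damping on an arbitrary open part of the boundary, the best result known to us is $o(t^{-2/3+\varepsilon})$, due to Paunonen, Seifert and Vanspranghe \cite{PSV}. It corresponds to the factor $k^{3+\varepsilon}$ in place of $k^2$. They point to $o(t^{-1})$ as the rate to be expected by analogy with interior damping \cite{AL}. Their proof uses the boundary observability of the Schr\"odinger equation on a rectangle \cite{RTTT,TT}, which combines a Beurling--Kahane theorem with an arithmetic count of lattice points near an ellipse. We know of no analogue for a small flat patch when $d\ge3$; see \cite{BGSZ} for the current state of related eigenfunction inequalities.

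We prove the factors $k$ and $k^2$ for every problem \eqref{eq}--\eqref{bc}, together with sharp factors for Neumann and Dirichlet data. We keep from \cite{RTTT,TT} the idea that resonant frequencies are sparse for arithmetic reasons. In higher dimensions low density alone does not suffice, and we use the geometry of torsion points. The Galois and interpolation argument in Lemma~\ref{lem:count} is adapted from Amoroso and Viada \cite{AV} and Mart\'inez \cite{M}. Torsion points were used to prove discrete uncertainty principles by Cohen \cite{C} and, in higher dimensions and also with input from \cite{M}, by Li and Zhang \cite{LZ}.

Section~\ref{sec:main} states the results and shows that the exponents are sharp. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Main Results on Sharp Wavenumber-explicit Stability Bounds}\label{sec:main}

Write $\|\cdot\|_{0,E}$ for the norm of $L^2(E)$, and put
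\[
\|v\|_{1,k}:=\|\nabla v\|_{0,\Omega}+k\|v\|_{0,\Omega},\qquad \cH:=\{v\in H^1(\Omega):v=0\text{ a.e.\ on }\Gamma_D\}.
\]
A weak solution of \eqref{eq}--\eqref{bc} is a function $u\in H^1(\Omega)$ with $u=g_D$ on $\Gamma_D$ and
\begin{equation}\label{weak}
a(u,v):=\int_\Omega(\nabla u\cdot\nabla v-k^2uv)-ik\int_{\Gamma_R}uv=\int_\Omega fv+\int_{\Gamma_N}g_Nv+\int_{\Gamma_R}g_Rv\qquad\forall\,v\in\cH.
\end{equation}
The form $a$ is bilinear and symmetric. With $K:=\max\{k,1\}$, Dirichlet data are measured in the trace norm
\[
\|g_D\|_{1/2,K}:=\inf\{\|G\|_{1,K}:G\in H^1(\Omega),\ G=g_D\text{ on }\Gamma_D\}.
\]
The symbols $\lesssim$ and $\asymp$ hide constants that are independent of $k$ and of the data.

\subsection{Stability bounds for general data}

\begin{theorem}\label{thm:main}
There is a constant $C$, depending only on $\Omega$, $\Gamma_R$ and the labels, with the following property. For all $k>0$, all square integrable $f,g_N,g_R$, and all $g_D$ of finite trace norm, the problem \eqref{weak} has a unique solution, and
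\begin{equation}\label{main}
\|u\|_{1,k}\le C\Big(K^2\|f\|_{0,\Omega}+K\|g_R\|_{0,\Gamma_R}+K^2\|g_N\|_{0,\Gamma_N}+K^{5/2}\|g_D\|_{1/2,K}\Big).
\end{equation}
\end{theorem}

On the square, this also removes the $H^2$ hypothesis and the low-frequency factor $k^{-1/2}$ from the source bound of \cite{HM}. It does not recover their numerical constants, or their finer bound for Dirichlet data on the side opposite to an impedance side.

The next example shows that none of the four exponents can be lowered. It applies to arbitrarily small patches in a Dirichlet face. It also applies to every configuration of \cite{HM}, because a face covered by $\Gamma_R$ may be labelled Dirichlet.

\begin{example}\label{ex}
Suppose that $\Gamma_R$ meets only Dirichlet faces, and meets neither $F_0:=\{x_d=0\}$ nor the opposite face. Write $\Omega=\Omega'\times(0,L_d)$. Let $\Phi$ and $\phi$ be real normalized Laplace eigenfunctions on $\Omega'$ and $(0,L_d)$, with the boundary conditions given by the labels and with eigenvalues $\mu^2$ and $\eta^2$. Fix $\Phi$, let $\eta\to\infty$, and set $k^2:=\mu^2+\eta^2$ and $e:=\Phi\phi$. Then $\|\dn e\|_{0,\Gamma_R}\lesssim1$. Below, all data not mentioned are zero.

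(1) The function $u=e$ is the solution for $g_R=\dn e$. Hence $\|u\|_{1,k}\gtrsim k\|g_R\|_{0,\Gamma_R}$.

In the other cases $g_R=0$. Put $s:=\|u\|_{0,\Gamma_R}$. Taking $v=e$ in \eqref{weak} gives
\begin{equation}\label{ex1}
\Big|\int_\Omega fe+\int_{\Gamma_N}g_Ne-\int_{\Gamma_D}g_D\,\dn e\Big|=\Big|\int_{\Gamma_R}u\,\dn e\Big|\lesssim s.
\end{equation}

(2) For $f=e$ we get $s\gtrsim1$. The imaginary part of \eqref{weak} with $v=\bar u$ gives $ks^2\le\|u\|_{0,\Omega}$. Hence $\|u\|_{1,k}\gtrsim k^2\|f\|_{0,\Omega}$.

For data on $F_0$, let $Z(t):=\int_{\Omega'}u(x',t)\Phi(x')\,dx'$. Then $Z''+\eta^2Z=\int_{\partial\Omega'}u\,\dn\Phi$, and the right side has $L^2$ norm $\lesssim s$. Variation of constants gives, for large $k$,
\begin{equation}\label{ex2}
k|Z(0)|+|Z'(0)|\lesssim k\|u\|_{0,\Omega}+s.
\end{equation}

(3) Let $F_0$ be Neumann and $g_N=\Phi$ on $F_0$. Then $s\gtrsim1$ by \eqref{ex1}, and $v=\bar u$ gives $ks^2\le|Z(0)|$. By \eqref{ex2}, $\|u\|_{1,k}\gtrsim k^2\|g_N\|_{0,\Gamma_N}$.

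(4) Let $F_0$ be Dirichlet and $g_D=\Phi$ on $F_0$. This is the trace of $G:=\Phi(x')(1-kx_d)_+$, so $\|g_D\|_{1/2,K}\lesssim k^{1/2}$. Now $s\gtrsim k$ by \eqref{ex1}, and $v=\bar u-G$ gives $ks^2\le|a(u,G)|=|Z'(0)|$. By \eqref{ex2}, $\|u\|_{1,k}\gtrsim k^3\gtrsim k^{5/2}\|g_D\|_{1/2,K}$.
\end{example}

In cases (3) and (4), the solution exceeds the bounds of \cite{HM} for their lifting by a full power of $k$.

\subsection{The inf-sup constant and energy decay}

Let $\|\ell\|_*:=\sup_{0\ne v\in\cH}|\ell(v)|/\|v\|_{1,k}$ for a linear functional $\ell$ on $\cH$.

\begin{cor}\label{cor}
\begin{itemize}
\item[(1)] For $k\ge1$ and $u\in\cH$, we have $\|u\|_{1,k}\lesssim k^3\|a(u,\cdot)\|_*$.
\item[(2)] Let $\beta$ be the indicator function of $\Gamma_R$. If all faces are Neumann, $\beta$ may instead be any nonnegative function in $L^\infty(\partial\Omega)$ with a positive lower bound on $\Gamma_R$. Let $U$ solve
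\[
\partial_t^2U=\Delta U\ \text{ in }\Omega,\qquad U=0\ \text{ on }\Gamma_D,\qquad\dn U+\beta\,\partial_tU=0\ \text{ on }\partial\Omega\setminus\Gamma_D,
\]
with initial data $U_0,U_1\in\cH$ such that $\Delta U_0\in L^2(\Omega)$ and $\dn U_0+\beta U_1=0$ weakly on $\partial\Omega\setminus\Gamma_D$. Then
$\|\nabla U(t)\|_{0,\Omega}^2+\|\partial_tU(t)\|_{0,\Omega}^2=o(t^{-1})$ as $t\to\infty$.
\end{itemize}
\end{cor}

Item (2) gives the rate anticipated in \cite{PSV}, under the same assumption on the damping and in all dimensions.

\subsection{Arbitrary Dirichlet--Neumann partitions}

The assumption that each face has a single label cannot be dropped.

\begin{theorem}\label{thm:counter}
Let $\Omega=(0,1)^2$ and $\Gamma_R=\{0\}\times(0,1)$. There is a countable union $\Gamma_D$ of closed intervals in the horizontal sides with the following property. With the Neumann condition on the rest of the boundary and zero boundary data,
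\[
\sup_{f\ne0}\frac{\|u\|_{1,k}}{\|f\|_{0,\Omega}}\ge\exp(k^{1/4}/9)
\]
along a sequence $k\to\infty$.
\end{theorem}

We do not settle the case of finitely many Dirichlet--Neumann junctions inside a face, or that of a measurable $\Gamma_R$ with empty interior. We also do not claim that \eqref{main} is attained for every individual $\Gamma_R$.

\subsection{A lower bound for resonant Fourier sums}

The main ingredient of Theorem~\ref{thm:main} is the following inequality on $\T^n:=(\R/2\pi\Z)^n$. For a weight $V:\Z^n\to(0,\infty)$, let $\|p\|_V^2:=\sum_j|\wh p(j)|^2V(j)^{-2}$.

\begin{theorem}\label{thm:riesz}
Let $Q$ be a real positive definite quadratic form in $n\ge1$ variables, let $0\not\equiv\chi\in C^\infty(\T^n)$, and let $M\ge1$. There are $\tau,C>0$ such that
\[
\|p\|_V\le C\|\chi p\|_V
\]
for every $\lambda\in\R$, every weight with $V(j+j')\le M(1+|j'|)^6V(j)$ for all $j,j'$, and every trigonometric polynomial $p$ with frequencies in
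\[
\{j\in\Z^n:\ |m^2+Q(j)-\lambda|\le\tau\text{ for some }m\in\Z\}.
\]
\end{theorem}

The proof is by compactness, so it does not give the constant in \eqref{main} explicitly.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:counter}, \ref{thm:riesz} and Corollary \ref{cor}}\label{sec:proofs}

Theorem~\ref{thm:riesz} requires two algebraic results. Let $\G:=(\overline\Q{}^{\,*})^n$, and let $[N]$ be the $N$th power map on $\G$. A subset of $\G$ is \emph{defined in degree $D$} if it is the common zero set of polynomials of total degree at most $D$. The degree of a variety is that of its closure in $\mathbb P^n$, summed over components. Let $h(Y,\delta)$ be the dimension of the space of restrictions to $Y$ of polynomials of degree at most $\delta$. Besides B\'ezout's inequality, we use two published facts.

\begin{itemize}
\item[(F1)] If $Y$ is a union of $r$-dimensional irreducible components of a set defined in degree $D\ge1$, then for integers $\delta\ge nD$,
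\[
\binom{\delta-nD+r}{r}\deg Y\le h(Y,\delta)\le\binom{\delta+r}{r}\deg Y.
\]
The upper bound is due to Chardin \cite{Ch}. The lower bound follows from Chardin and Philippon \cite[Corollaire 3]{CP}. See also \cite[Section 2]{M}.
\item[(F2)] An irreducible subvariety $W\subset\G$ with $[N]W=W$ for some $N\ge2$ is a translate of a subtorus \cite[Chapter 3]{BG}.
\end{itemize}

Let $q$ be odd and $\zeta:=e^{2\pi i/q}$. We identify $(\Z/q\Z)^n$ with the group $\mu_q^n\subset\G$ by $s\mapsto(\zeta^{s_1},\dots,\zeta^{s_n})$. A set $S\subset(\Z/q\Z)^n$ is called \emph{$H$-sparse} if
\[
\#\{t\in\Z/q\Z:s+tv\in S\}\le q/H\qquad\text{for all }s\in(\Z/q\Z)^n\text{ and all }v\in\Z^n\text{ with }0<|v|_\infty\le H.
\]

\begin{lemma}\label{lem:count}
Let $S$ be $H$-sparse and let $X\subset\G$ be defined in degree $D\ge1$. Let $W$ be an irreducible component of $X$ of dimension $r\ge1$. Suppose that $W$ contains a point $s\in\mu_q^n$ at which the local dimension $\dim_sX$ equals $r$. Then
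\[
\#(S\cap W)\le C_n\Big(\frac Dq+\frac1H\Big)q^r\deg W,
\]
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
An irreducible variety $Y$ has at most $q^{\dim Y}\deg Y$ points in $\mu_q^n$. This follows by induction: set a nonconstant coordinate equal to each $q$th root of unity and apply B\'ezout's inequality.

Choose an automorphism $\sigma$ of $\overline\Q$ with $\sigma\zeta=\zeta^2$, and put $X':=[2]^{-1}(\sigma X)$ and $W':=[2]^{-1}(\sigma W)$. Then $X'$ is defined in degree $2D$, and $W'$ is a union of $r$-dimensional components of $X'$ with $\deg W'\le2^n\deg W$. Since $\sigma$ acts on $\mu_q^n$ as $[2]$, we have $W\cap\mu_q^n\subset W'$ and $\dim_sX'=r$.

Case I: $W\not\subset W'$. We claim that some polynomial $P$ of degree at most $C_nD$ vanishes on $W'$ but not on $W$. If $W\not\subset X'$, take an equation of $X'$. Otherwise $W$ is a component of $X'$, because $\dim_sX'=r$. Since $\deg(W\cup W')\ge(1+2^{-n})\deg W'$, (F1) gives $h(W\cup W',\delta)>h(W',\delta)$ when $\delta/D$ is a large constant depending only on $n$. This proves the claim. Now $W\cap\mu_q^n$ lies in $W\cap\{P=0\}$, whose components have dimension $r-1$ and total degree at most $C_nD\deg W$. Thus $\#(S\cap W)\le C_nDq^{r-1}\deg W$.

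Case II: $W\subset W'$. Then $[2]W=\sigma W$, and so $[2^e]W=\sigma^eW$ for all $e\ge1$. As $W$ is defined over a number field, $\sigma^eW=W$ for some $e$. By (F2), $W$ is the translate by $s$ of a subtorus. Parametrize the subtorus isomorphically by monomials, with an $n\times r$ integer matrix $A$ of exponents. In additive notation, $W\cap\mu_q^n=s+A(\Z/q\Z)^r$, and this set has $q^r$ elements. We are done if $\deg W>H$.

Suppose that $\deg W\le H$. Fixing the $r$ coordinates that correspond to a nonzero $r\times r$ minor $\Delta$ of $A$ leaves exactly $|\Delta|$ points of $W$. So all such minors satisfy $|\Delta|\le H$. Let $B$ be a nonsingular $r\times r$ submatrix of $A$, and let $v$ be the first column of $A\operatorname{adj}B$. Its entries are zero or minors up to sign, so $0<|v|_\infty\le H$. The set $W\cap\mu_q^n$ is invariant under translation by $v$. Averaging the sparseness condition over its points gives $\#(S\cap W)\le q^r/H$.
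\end{proof}

\begin{lemma}\label{lem:up}
For $n\ge1$ and $0<\varepsilon<1$ there is an integer $H$ with the following property. If $q\ge H$ is odd, $S\subset(\Z/q\Z)^n$ is $H$-sparse, and complex numbers $c_s$ satisfy
\[
\sum_{s\in S}c_s\zeta^{s\cdot x}=0\qquad\text{for all }x\in\Z_{\ge0}^n\text{ with }|x|_1\le\varepsilon q,
\]
then all $c_s$ vanish.
\end{lemma}

\begin{proof}
Suppose not. After shrinking $S$, we may assume that $S\neq\emptyset$ and that all $c_s$ are nonzero. Polynomials of degree at most $\varepsilon q/2$ restrict to a totally isotropic subspace of $\mathbb C^S$ for the nondegenerate form $\sum_sc_sP(s)P'(s)$. Hence
\begin{equation}\label{iso}
h(S,\delta)\le\tfrac12\#S\qquad\text{for }\delta\le\varepsilon q/2.
\end{equation}
Put $\gamma_n:=\varepsilon/(4n)$. Positive numbers $\gamma_j\le\gamma_{j+1}/(4n)$, $j=n-1,\dots,0$, will be chosen below. Take $H\ge1/\gamma_0$ and $D_j:=\lceil\gamma_jq\rceil\le2\gamma_jq$. Let $X_j$ be the common zero set in $\G$ of all polynomials of degree at most $D_j$ that vanish on $S$. Thus $X_0\supset\dots\supset X_n\supset S$. If $s\in S$ is not isolated in $X_n$, then the $n+1$ nonincreasing numbers $\dim_sX_j$ lie in $\{1,\dots,n\}$. So $s$ belongs to one of the sets
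\[
S_{j,r}:=\{s\in S:\dim_sX_j=\dim_sX_{j+1}=r\},\qquad0\le j<n,\quad1\le r\le n.
\]

Let $Y$ be the union of the $r$-dimensional components of $X_{j+1}$ that meet $S_{j,r}$. They cover $S_{j,r}$, and each is also a component of $X_j$. Every polynomial of degree at most $D_{j+1}$ that vanishes on $S$ vanishes on $Y$. Since $D_{j+1}\ge2nD_j$, (F1) gives
\[
\#S\ge h(Y,D_{j+1})\ge\Big(\frac{\gamma_{j+1}q}{2n}\Big)^r\deg Y.
\]
Lemma~\ref{lem:count}, applied with $X=X_j$ to each component of $Y$, now yields
\[
\#S_{j,r}\le3C_n\gamma_jq^r\deg Y\le3C_n(2n)^n\gamma_j\gamma_{j+1}^{-n}\,\#S.
\]
Choose the $\gamma_j$ successively so that the last coefficient is less than $1/(2n^2)$. Then more than half of the points of $S$ are isolated in $X_n$. By (F1) with $r=0$, we get $h(S,nD_n)>\frac12\#S$. This contradicts \eqref{iso}, because $nD_n\le\varepsilon q/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
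\emph{Step 1: a limiting distribution.} If the theorem fails, then for each positive integer $\kappa$ there are $\lambda_\kappa,V_\kappa,p_\kappa$, admissible for $\tau=1/\kappa$, with $\kappa\|\chi p_\kappa\|_{V_\kappa}<\|p_\kappa\|_{V_\kappa}$. Let $\varpi(j):=(1+|j|)^{-2n}$. There is $b=b_\kappa\in\Z^n$ with $\wh{p_\kappa}(b)\ne0$ and
\[
\sum_j\varpi(j)\frac{|\wh{p_\kappa}(b+j)|^2+\kappa^2|\wh{\chi p_\kappa}(b+j)|^2}{V_\kappa(b+j)^2}\le2\|\varpi\|_{\ell^1}\frac{|\wh{p_\kappa}(b)|^2}{V_\kappa(b)^2},
\]
because this inequality holds after summation over $b$. The function $T_\kappa:=e^{-ib\cdot y}p_\kappa/\wh{p_\kappa}(b)$ therefore satisfies
\[
\wh{T_\kappa}(0)=1,\qquad|\wh{T_\kappa}(j)|+\kappa|\wh{\chi T_\kappa}(j)|\lesssim(1+|j|)^{n+6}.
\]
A subsequence converges to a distribution $T$ with $\wh T(0)=1$ and $\chi T=0$. Let $\Lambda$ be the support of $\wh T$. After mollifying, we may assume that $T$ is smooth, has mean one and frequencies in $\Lambda$, and vanishes on a cube $y_0+[0,4\pi\varepsilon]^n$ with $0<\varepsilon<1/2$. Let $H$ be given by Lemma~\ref{lem:up}.

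\emph{Step 2: reduction to an integral form.} For each $j\in\Lambda$ and all large $\kappa$, there is an integer $m_\kappa(j)$ with $|m_\kappa(j)^2+Q(b_\kappa+j)-\lambda_\kappa|\le1/\kappa$. Put $M_\kappa(j):=m_\kappa(j)^2-m_\kappa(0)^2\in\Z$. Then $M_\kappa(j)+Q(j)+\ell_\kappa(j)\to0$ for certain real linear forms $\ell_\kappa$.

Choose a basis $j_1,\dots,j_r\in\Lambda$ of the rational span of $\Lambda$, and rational linear forms $t_l$ on $\Q^n$ such that $j=\sum_lt_l(j)j_l$ on this span. Eliminating $\ell_\kappa$, we find
\[
M_\kappa(j)-\sum_lt_l(j)M_\kappa(j_l)\longrightarrow-Q(j)+\sum_lt_l(j)Q(j_l).
\]
The left side is rational with bounded denominator, so it equals the right side for large $\kappa$.

Choose a $\Q$-linear map $\varphi$ from the span of $1$ and the coefficients of $Q$ to $\Q$, such that $\varphi(1)=1$ and $\varphi\circ Q$ is positive definite. It suffices to extend $1$ to a basis and send the other basis elements to nearby rationals. Apply $\varphi$ to the equality just obtained and clear denominators. We get an integer $N\ge1$ and a positive definite form $Q_0$ with integer coefficients, both independent of $\kappa$ and $j$, and $A_\kappa\in\Z$, $B_\kappa\in\Z^n$ independent of $j$, such that
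\begin{equation}\label{square}
(Nm_\kappa(j))^2=A_\kappa+B_\kappa\cdot j-Q_0(j)\qquad\text{for each }j\in\Lambda\text{ and all large }\kappa.
\end{equation}

\emph{Step 3: the sieve.} Let $q$ be a product of $R$ distinct primes $p\ge7$ with
\[
p\equiv-1\pmod{4\textstyle\prod_{0<|v|_\infty\le H}Q_0(v)}.
\]
Take $R$ so large that $(3/4)^R\le1/H$ and $q\ge\max\{H,1/\varepsilon\}$. By quadratic reciprocity, each $-Q_0(v)$ in this product is a nonresidue modulo each $p\mid q$. Pass to a subsequence on which $(A_\kappa,B_\kappa)\equiv(A,B)$ is constant modulo $q$. By \eqref{square}, $\Lambda$ reduces modulo $q$ into
\[
S:=\{j\in(\Z/q\Z)^n:A+B\cdot j-Q_0(j)\text{ is a square modulo every }p\mid q\}.
\]
On a line $s+tv$ with $0<|v|_\infty\le H$, this polynomial is quadratic in $t$ with leading coefficient $-Q_0(v)$. The sum of its Legendre symbols over $t$ modulo $p$ is $1$ if its discriminant is nonzero modulo $p$, and $-(p-1)$ otherwise. It is therefore a square, possibly zero, for at most $(p+3)/2\le3p/4$ values of $t$. By the Chinese remainder theorem, $S$ is $H$-sparse.

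\emph{Step 4: conclusion.} Let $T^{(s)}$ be the part of $T$ with frequencies congruent to $s$ modulo $q$. For $y\in y_0+[0,2\pi/q]^n$ and $x\in\Z_{\ge0}^n$ with $|x|_1\le\varepsilon q$,
\[
0=T(y+2\pi x/q)=\sum_{s\in S}T^{(s)}(y)\zeta^{s\cdot x}.
\]
Lemma~\ref{lem:up} gives $T^{(0)}(y)=0$ for all such $y$. But $T^{(0)}$ is $2\pi/q$-periodic in each variable and has mean one. This is a contradiction.
\end{proof}

We next treat zero boundary data. For $k\ge k_0>0$, the multiplicative trace inequality gives
\begin{equation}\label{trace}
k^{1/2}\|v\|_{0,\partial\Omega}\lesssim\|v\|_{1,k},\qquad|a(u,v)|\lesssim\|u\|_{1,k}\|v\|_{1,k}\qquad\forall\,u,v\in H^1(\Omega).
\end{equation}

\begin{prop}\label{prop:source}
Let $k\ge k_0>0$, and let $z\in\cH$ satisfy $a(z,v)=\int_\Omega fv$ for all $v\in\cH$. Then, with constants that may depend on $k_0$,
\begin{gather*}
\|z\|_{0,\Omega}+\|z\|_{0,\partial\Omega}+k\|z\|_{0,\Gamma_R}\lesssim k\|f\|_{0,\Omega},\\
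|a(z,v)|\lesssim k^{3/2}\|f\|_{0,\Omega}\|v\|_{1,k}\qquad\forall\,v\in H^1(\Omega).
\end{gather*}
\end{prop}

\begin{proof}
Put $\mathcal A:=k\|f\|_{0,\Omega}+k\|z\|_{0,\Gamma_R}$.

\emph{Step 1: the expansion.} Consider the Laplacian with the labelled conditions on entire faces. It has a real orthonormal basis of eigenfunctions $e_\xi(x)=\prod_l\phi_{l,\xi_l}(x_l)\in\cH$ with eigenvalues $|\xi|^2$. Here $\phi_{l,\xi_l}$ is a multiple of $\sin(\xi_lx_l)$ or $\cos(\xi_lx_l)$, and $\xi_l$ runs over a subset of $\frac{\pi}{2L_l}\Z_{\ge0}$. We write $\wh z(\xi):=\int_\Omega ze_\xi$.

For a face $F$ normal to the $x_l$-axis, let $\xi^F$ be $\xi$ with $\xi_l$ deleted, and let $Y_{\xi^F}$ be the product of the factors of $e_\xi$ other than the $l$th. Define $w_F(\xi)$ by
\[
e_\xi|_F=w_FY_{\xi^F}\quad(F\text{ Neumann}),\qquad-k^{-1}\dn e_\xi|_F=w_FY_{\xi^F}\quad(F\text{ Dirichlet}).
\]
In the first case $|w_F|\asymp1$. In the second case $|w_F|\asymp\xi_l/k$ and $\xi_l\gtrsim1$. Call $F$ \emph{active} if it meets $\Gamma_R$, and let $w:=(\sum_{F\text{ active}}w_F^2)^{1/2}$. Then $k^{-1}\lesssim w\lesssim1+|\xi|/k$.

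Let $h_F$ equal $kz$ on $F\cap\Gamma_R$ and zero on the rest of $F$, and let $\wh{h_F}$ denote its coefficients in the basis $Y_{\xi^F}$. Testing with $e_\xi$ and using Green's formula, we obtain
\begin{equation}\label{coef}
\big||\xi|^2-k^2\big|\,|\wh z(\xi)|\le|\wh f(\xi)|+\sum_{F\text{ active}}|w_F\wh{h_F}(\xi^F)|\lesssim w(\xi)R(\xi),
\end{equation}
where $R(\xi):=k|\wh f(\xi)|+\sum_F|\wh{h_F}(\xi^F)|$. Set
\[
\rho(\xi):=1+\big||\xi|^2-k^2\big|,\qquad\Pi(\xi):=\frac1{\rho(\xi)}+\frac{k}{k^2+|\xi|^2}.
\]
The sum $\sum_{m\ge0}(1+|m^2-t|)^{-1}$ is bounded uniformly in $t\in\R$, since $|m^2-t|\ge(m-\sqrt t)^2$ for $t\ge0$. Hence, for each $l$ and uniformly in the other coordinates,
\begin{equation}\label{lines}
\sum_{\xi_l}\Pi(\xi)\lesssim1,\qquad\text{and consequently}\qquad\sum_\xi\Pi(\xi)R(\xi)^2\lesssim\mathcal A^2.
\end{equation}

\emph{Step 2: the weights.} Let $J$ be the set of coordinate directions normal to active faces. Put $V_0:=1$ if some active face is Neumann. Otherwise $w^2\asymp k^{-2}\sum_{l\in J}\xi_l^2$, and we put
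\[
V_0:=k^{-1}+k^{-2}\Big|k^2-\sum_{l\notin J}\xi_l^2\Big|.
\]
In both cases,
\begin{equation}\label{V0}
V_0\gtrsim k^{-1},\qquad w^2\lesssim V_0+\rho/k^2,\qquad V_0\lesssim w\ \text{ whenever }\rho\le2.
\end{equation}
For an active face $F$, the weight $V_F:=V_0\,(1+|\xi^F|/k)^4$ depends only on $\xi^F$. It satisfies $V_F(\xi^F+\eta)\lesssim(1+|\eta|)^6V_F(\xi^F)$ for real $\xi^F,\eta$. To see this, expand the square in $V_0$ and use $|x|\le k+|k^2-|x|^2|/k$.

Call $\xi$ \emph{resonant} if $||\xi|^2-k^2|\le\tau$. The constant $\tau\le\min\{1,k_0^2/2\}$ is taken so small that each line parallel to an axis contains at most one resonant $\xi$, and that Theorem~\ref{thm:riesz} applies in Step 3 to every active face. For nonresonant $\xi$, \eqref{coef} gives $|\wh z|\lesssim wR/\rho$.

\emph{Step 3: the resonant coefficients.} Fix an active face, say $F=\{x_1=0\}$, and write $\xi=(\xi_1,\xi')$ and $V=V_F$. Let $\theta''=k^2\theta$ on $(0,L_1)$, with the labelled homogeneous condition at $L_1$. Normalize by $\theta'(0)=-1$ if $F$ is Neumann, and by $\theta(0)=1/k$ if $F$ is Dirichlet. Then
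\[
k|\theta|+|\theta'|\lesssim1,\qquad\int_0^{L_1}\theta\,\phi_{1,\xi_1}=\frac{w_F}{k^2+\xi_1^2}.
\]
For $\psi\in C_c^\infty(F\cap\Gamma_R)$, the function $v:=\theta(x_1)\psi(x')$ lies in $\cH$, and $z\,\dn v$ vanishes a.e.\ on $\partial\Omega\setminus\Gamma_R$. Test with $v$ and use Green's formula. This gives $|\int_\Omega z(\Delta+k^2)v|\lesssim k^{-1}\mathcal A\|\psi\|_{0,F}$, that is,
\begin{equation}\label{obs}
\Big|\sum_\xi\mathfrak m(\xi)\wh z(\xi)\int_FY_{\xi'}\psi\Big|\lesssim k^{-1}\mathcal A\|\psi\|_{0,F},\qquad\mathfrak m(\xi):=w_F\,\frac{2k^2-|\xi'|^2}{k^2+\xi_1^2}.
\end{equation}

The variables $y_l=\pi x_l/(2L_l)$, $l\ge2$, identify $F$ with a cube in $\T^{d-1}$. The $Y_{\xi'}$ become trigonometric polynomials with disjoint sets of frequencies, and $V$ is constant on each of these sets. Let $T_{\rm res}$ and $T_{\rm non}$ be the sums of $\mathfrak m(\xi)\wh z(\xi)Y_{\xi'}$ over the resonant and the nonresonant $\xi$. By \eqref{V0},
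\[
\frac{|\mathfrak m|w}{\rho}\lesssim\Big(\frac{V_0}{\rho}+\frac1{k^2}\Big)\frac{k^2+|\xi'|^2}{k^2+\xi_1^2}\lesssim\frac V\rho+\frac{(1+|\xi'|/k)^4}{k^2+|\xi|^2}\lesssim V\Pi.
\]
The Cauchy--Schwarz inequality and \eqref{lines} therefore give
\[
\|T_{\rm non}\|_V^2\lesssim\sum_{\xi'}\Big(\sum_{\xi_1}\Pi R\Big)^2\lesssim\sum_\xi\Pi R^2\lesssim\mathcal A^2.
\]

Fix $0\not\equiv\chi\in C_c^\infty(F\cap\Gamma_R)$. By \eqref{obs}, $\chi(T_{\rm res}+T_{\rm non})$ has $L^2$ norm $\lesssim k^{-1}\mathcal A$. Since $V\gtrsim k^{-1}$, its $V$-norm is $\lesssim\mathcal A$. Multiplication by $\chi$ is bounded in the $V$-norm, by Young's convolution inequality and the growth property of $V$. Hence $\|\chi T_{\rm res}\|_V\lesssim\mathcal A$.

Now apply Theorem~\ref{thm:riesz} with $Q(j)=\sum_{l\ge2}(L_1j_l/L_l)^2$ and $\lambda=(2L_1k/\pi)^2$. It gives $\|T_{\rm res}\|_V\lesssim\mathcal A$. For resonant $\xi$, we have $|\mathfrak m|\ge|w_F|/2$ and $V\lesssim V_0\lesssim w$. Thus $\sum_{\rm res}w_F^2w^{-2}|\wh z|^2\lesssim\mathcal A^2$. Summing over the active faces, we obtain $\sum_{\rm res}|\wh z|^2\lesssim\mathcal A^2$.

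\emph{Step 4: the $L^2$ bound.} Combine the last estimate with $|\wh z|\lesssim wR/\rho$ for nonresonant $\xi$ and with \eqref{lines}. This gives
\begin{equation}\label{X}
\sum_{|\xi|\le2k}\rho|\wh z|^2+k^2\sum_{|\xi|>2k}|\wh z|^2\lesssim\sum_\xi\frac{\rho\,|\wh z|^2}{(1+|\xi|/k)^2}\lesssim\mathcal A^2.
\end{equation}
In particular, $\|z\|_{0,\Omega}\lesssim\mathcal A$. The imaginary part of $a(z,\bar z)=\int_\Omega f\bar z$ yields
\[
k^2\|z\|_{0,\Gamma_R}^2\le k\|f\|_{0,\Omega}\|z\|_{0,\Omega}\lesssim k\|f\|_{0,\Omega}\,\mathcal A.
\]
Therefore $\mathcal A\lesssim k\|f\|_{0,\Omega}$.

\emph{Step 5: the traces.} Write $z=z_0+z_1$, where $z_0:=\sum_{|\xi|\le2k}\wh z(\xi)e_\xi$, so that $z_1\in\cH$. By \eqref{X}, \eqref{lines}, and the Cauchy--Schwarz inequality in the normal frequency of each face,
\[
k\|z_0\|_{0,\partial\Omega}+\|\dn z_0\|_{0,\partial\Omega}+\|(\Delta+k^2)z_0\|_{0,\Omega}\lesssim k\mathcal A.
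\]
Green's formula and \eqref{trace} give $|a(z_0,v)|\lesssim k^{1/2}\mathcal A\|v\|_{1,k}$ for all $v\in H^1(\Omega)$. Next, $k\|z_1\|_{0,\Omega}\lesssim\mathcal A$ by \eqref{X}, and
\[
\|\nabla z_1\|_{0,\Omega}^2=k^2\|z_1\|_{0,\Omega}^2+\operatorname{Re}\Big(\int_\Omega f\bar z_1-a(z_0,\bar z_1)\Big)\lesssim\mathcal A^2+k^{1/2}\mathcal A\|z_1\|_{1,k}.
\]
Hence $\|z_1\|_{1,k}\lesssim k^{1/2}\mathcal A$. Applying \eqref{trace} to $z_1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:source} gives uniqueness for every $k>0$, and the Fredholm alternative then gives existence. Let $G\in H^1(\Omega)$ be any function equal to $g_D$ on $\Gamma_D$, and let $\ell(v)$ denote the right side of \eqref{weak}.

Case I: $k\ge k_0$, with $k_0$ fixed in Case II. Let $z\in\cH$ be the solution with source $\bar u$ and zero boundary data. By the symmetry of $a$,
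\[
\|u\|_{0,\Omega}^2=a(z,u-G)+\int_\Omega\bar uG=\ell(z)-a(z,G)+\int_\Omega\bar uG.
\]
Proposition~\ref{prop:source} now gives
\[
\|u\|_{0,\Omega}\lesssim k\|f\|_{0,\Omega}+\|g_R\|_{0,\Gamma_R}+k\|g_N\|_{0,\Gamma_N}+k^{3/2}\|G\|_{1,k}.
\]
Take $v=\overline{u-G}$ in \eqref{weak}. The real part, \eqref{trace} and Young's inequality give
\[
\|\nabla u\|_{0,\Omega}\lesssim k\|u\|_{0,\Omega}+\|G\|_{1,k}+\|f\|_{0,\Omega}+\|g_R\|_{0,\Gamma_R}+\|g_N\|_{0,\Gamma_N}.
\]
Taking the infimum over $G$ proves \eqref{main}.

Case II: $k<k_0\le1$. Let $B$ be the sum of $\|G\|_{1,1}$ and the $L^2$ norms of $f,g_N,g_R$. The function $\tilde u:=u-G\in\cH$ satisfies $|a(\tilde u,v)|\lesssim B\|v\|_{1,1}$ for $v\in\cH$. If $\Gamma_D$ has positive measure, then Poincar\'e's inequality makes $a$ uniformly coercive on $\cH$ for small $k_0$, and \eqref{main} follows.

Otherwise $\cH=H^1(\Omega)$. Let $m$ be the mean of $\tilde u$. Testing with $1$ gives $k|m|\lesssim B+k\|\nabla\tilde u\|_{0,\Omega}$. Testing with $\overline{\tilde u-m}$ then gives
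\[
\|\nabla\tilde u\|_{0,\Omega}^2\lesssim(B+k\|\nabla\tilde u\|_{0,\Omega})\|\nabla\tilde u\|_{0,\Omega}.
\]
For small $k_0$, we conclude that $\|\tilde u\|_{1,k}\lesssim B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $M(k)$ be the best constant in $\|z\|_{1,k}\le M(k)\|f\|_{0,\Omega}$ for zero boundary data. For $u\in\cH$, the source $f=\bar u$ gives $\|u\|_{0,\Omega}^2=a(u,z)$. Hence
\begin{equation}\label{dual}
\|u\|_{0,\Omega}\le M(k)\|a(u,\cdot)\|_*.
\end{equation}
Item (1) follows from $M(k)\lesssim k^2$ and $\|\nabla u\|_{0,\Omega}^2=k^2\|u\|_{0,\Omega}^2+\operatorname{Re}a(u,\bar u)$.

For general $\beta$ and Neumann faces, replace $\int_{\Gamma_R}uv$ by $\int_{\partial\Omega}\beta uv$ in the definition of $a$. In the proof of Proposition~\ref{prop:source}, take $\mathcal A:=k\|f\|_{0,\Omega}+k\|\beta^{1/2}z\|_{0,\partial\Omega}$ and $h_F:=k\beta z|_F$ on every face. Now $w\asymp|w_F|\asymp1$ for all faces, so the last bound in \eqref{coef} still holds. So does \eqref{obs}, because $k\|z\|_{0,\Gamma_R}\lesssim\mathcal A$. Steps 1--4 therefore give $\|z\|_{0,\Omega}\lesssim k\|f\|_{0,\Omega}$. Uniqueness and item (1) follow for this form too.

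Equip $\cH\times L^2(\Omega)$ with the energy norm, taking the first factor modulo constants if $\Gamma_D$ has measure zero. The operator $\mathcal L(U_0,U_1):=(U_1,\Delta U_0)$, on the domain described in item (2), generates a contraction semigroup and has compact resolvent. It is injective: if $\mathcal L(U_0,U_1)=0$, then $U_1$ is a constant with $U_1\int_{\partial\Omega}\beta=0$, so $U_1=0$ and $\nabla U_0=0$.

If $k>0$ and $(-ik-\mathcal L)(U_0,U_1)=(p_0,p_1)$, then $-ik\nabla U_0=\nabla U_1+\nabla p_0$ and
\[
a(U_1,v)=-\int_\Omega(\nabla p_0\cdot\nabla v+ikp_1v)\qquad\forall\,v\in\cH.
\]
Negative $k$ is handled by conjugation. By uniqueness, $\mathcal L$ has no spectrum on $i\R$. By item (1), $\|(ik-\mathcal L)^{-1}\|=O(k^2)$ as $|k|\to\infty$. For a bounded semigroup on a Hilbert space, these two properties imply that orbits starting in the domain of the generator have norm $o(t^{-1/2})$ \cite{BT}. This is item (2).
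\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The problem is uniquely solvable by the Fredholm alternative and unique continuation from $\Gamma_R$, so \eqref{dual} applies. We first construct an approximate solution for a real Robin condition. We then imitate that condition by small Dirichlet intervals, using the correctors of Cioranescu and Murat \cite{CM}.

\emph{Step 1: a Robin quasimode.} Let $k\in\pi(\Z+\frac12)$ be large, and let $P:=(-k^{-1/8},k^{-1/8})\times(0,1)$. Define
\[
E(x,y):=\frac{k^{-1/4}}{\sqrt{2\pi}}\int_{-k/2}^{k/2}\exp\Big(i\xi x+iy\big(\sqrt{k^2-\xi^2}-k\big)-\frac{\xi^2}{2\sqrt k}\Big)d\xi,\qquad U:=\operatorname{Re}\big(e^{i(ky-\pi/4)}E\big).
\]
Then $(\Delta+k^2)U=0$. Move the contour to $\xi=t+ix\sqrt k$. The two end segments contribute $O(e^{-ck^{3/2}})$ for some $c>0$. On the new contour,
\[
i\xi x-\frac{\xi^2}{2\sqrt k}=-\frac{\sqrt k\,x^2}2-\frac{t^2}{2\sqrt k},\qquad\big|\sqrt{k^2-\xi^2}-k\big|\le\frac{t^2}k+k^{-1/4}.
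\]
Hence $E=(1+o(1))e^{-\sqrt kx^2/2}$ and $|\nabla E|=o(k)e^{-\sqrt kx^2/2}$, uniformly on $\overline P$. It follows that on both horizontal sides of $P$, the function $\alpha:=-\dn U/U=(1+o(1))k$ is smooth and positive.

Let $v:=\chi(k^{1/8}x)U$, where $\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Then $\dn v+\alpha v=0$ on the horizontal sides, and
\begin{equation}\label{quasi}
\|v\|_{0,P}\gtrsim k^{-1/8},\qquad\|(\Delta+k^2)v\|_{0,P}\le k^2e^{-k^{1/4}/8}.
\end{equation}

\emph{Step 2: small Dirichlet intervals.} Fix $k$. Divide the horizontal sides of $P$ into intervals of length $\varepsilon$, with midpoints $p$. Define $r_p<\varepsilon/2$ by $\pi/\log(\varepsilon/(2r_p))=\varepsilon\alpha(p)$. Let $I_p$ be the closed boundary interval with centre $p$ and radius $r_p$. Let $\vartheta_\varepsilon$ be $0$ on the half-discs $|\cdot-p|\le r_p$, let
\[
\vartheta_\varepsilon:=\frac{\log(|\cdot-p|/r_p)}{\log(\varepsilon/(2r_p))}\qquad\text{for }r_p\le|\cdot-p|\le\varepsilon/2,
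\]
and let $\vartheta_\varepsilon:=1$ elsewhere. As $\varepsilon\to0$, we have $\vartheta_\varepsilon\to1$ in $L^2(P)$ and $\|\nabla\vartheta_\varepsilon\|_{0,P}^2=\sum_p\varepsilon\alpha(p)=O(1)$. Thus $\nabla\vartheta_\varepsilon\to0$ weakly in $L^2(P)$.

Let $\varphi\in H^1(P)$ vanish on all $I_p$. Then $\int_P\nabla\vartheta_\varepsilon\cdot\nabla\varphi=\sum_p\varepsilon\alpha(p)(m_p^+-m_p^-)$, where $m_p^+$ and $m_p^-$ are the means of $\varphi$ on the outer and inner semicircles. The scale-invariant Poincar\'e and trace inequalities bound $m_p^-$, and the difference between $m_p^+$ and the mean over the outer diameter, by a constant times the $L^2$ norm of $\nabla\varphi$ on the outer half-disc. Therefore
\[
\int_P\nabla\vartheta_\varepsilon\cdot\nabla\varphi=\int_{\{y=0\}\cup\{y=1\}}\alpha\varphi+o(1)\|\varphi\|_{H^1(P)},
\]
uniformly in $\varphi$. Apply this to $v\varphi$ in the identity
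\[
\nabla(v\vartheta_\varepsilon)\cdot\nabla\varphi=\vartheta_\varepsilon\nabla v\cdot\nabla\varphi+\nabla\vartheta_\varepsilon\cdot\nabla(v\varphi)-\varphi\nabla\vartheta_\varepsilon\cdot\nabla v.
\]
The integral of the last term is $o(1)\|\varphi\|_{H^1(P)}$, because $H^1(P)$ embeds compactly in $L^2(P)$. Using the Robin condition for $v$, we obtain
\begin{equation}\label{homog}
\int_P\big(\nabla(v\vartheta_\varepsilon)\cdot\nabla\varphi-k^2v\vartheta_\varepsilon\varphi\big)=-\int_P\varphi\,(\Delta+k^2)v+o(1)\|\varphi\|_{H^1(P)}.
\end{equation}

\emph{Step 3: assembly.} Choose $k_j\to\infty$ so fast that horizontal translates of the corresponding strips are disjoint, lie in $\Omega$, and stay away from $\Gamma_R$. In each strip take $\varepsilon$ sufficiently small, and let $\Gamma_D$ be the union of all the intervals $I_p$. The function $u_j:=v\vartheta_\varepsilon$ of the $j$th strip, extended by zero, lies in $\cH$. By \eqref{quasi} and \eqref{homog},
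\[
\|u_j\|_{0,\Omega}\gtrsim k_j^{-1/8},\qquad\|a(u_j,\cdot)\|_*\le k_j^2\exp(-k_j^{1/4}/8).
\]
Now \eqref{dual} gives $M(k_j)\ge\exp(k_j^{1/4}/9)$ for large $j$.
\end{proof}

\end{document}
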